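\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\EXPSPACE}{\mathbf{EXPSPACE}}
\newcommand{\xx}[1]{x^{(#1)}}
\newcommand{\ee}[1]{e^{(#1)}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\nxt}{\operatorname{next}}
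\newcommand{\add}{\operatorname{add}}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1} (#2)\textbf{.}\ }

\title{Reachability with Rounding beyond Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study point-to-point reachability for linear dynamical systems $x\mapsto[Mx]$ whose state is rounded to a fixed grid after each step. Baier et al.\ proved this problem $\PSPACE$-complete when the rational matrix $M$ has no eigenvalue of modulus one. We allow such eigenvalues, provided that they are algebraic integers, and determine which rounding functions keep the problem decidable. For periodic rounding functions, such as floor, ceiling and round-half-to-even, the problem is still $\PSPACE$-complete. Conversely, if for even one rational $r$ the rounding errors at the points of $\Z+r$ do not form a periodic sequence, then the problem is undecidable for a fixed matrix whose only eigenvalues are $0$ and $1$. For truncation and expansion we find the exact threshold: $\PSPACE$-completeness with one eigenvalue of modulus one, and undecidability with two. We also show that $\PSPACE$-hardness holds for nilpotent matrices of a fixed dimension.
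\end{abstract}

\section{Introduction}

Repeatedly applying a matrix $M\in\Q^{d\times d}$ to a vector $x\in\Q^d$ produces the orbit of a \emph{discrete-time linear dynamical system}. In exact arithmetic, one can decide in polynomial time whether the orbit contains a given point~\cite{KL86}. A program that uses fixed-point arithmetic follows a different orbit, since each product is rounded before it is used again. Baier et al.~\cite{Baier20} introduced the corresponding decision problem, with one version for each rounding function $[\cdot]$.

\begin{problem}[Rounded Point-to-Point Reachability (Rounded P2P)]
The input consists of $M\in\Q^{d\times d}$, vectors $x,y\in\Q^d$, and a granularity $g\in\Q_+$. With $[\cdot]$ rounding to multiples of $g$, put $\xx{0}=[x]$ and $\xx{i+1}=[M\xx{i}]$. Decide whether $\xx{i}=[y]$ for some $i$.
\end{problem}

Call an eigenvalue of modulus one a \emph{unit eigenvalue}. We always count these with algebraic multiplicity. The main theorem of~\cite{Baier20} states that Rounded P2P is $\PSPACE$-complete for \emph{hyperbolic} matrices, those without unit eigenvalues. Beyond that case, the same paper gives $\EXPSPACE$ algorithms for some rounding functions when $M$ is in Jordan normal form, and asks which rounding functions make the problem decidable. We answer this question for the following class of matrices.

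\begin{definition}
A rational matrix is \emph{unit-integral} if each of its unit eigenvalues is an algebraic integer.
\end{definition}

The class contains all hyperbolic matrices, all stochastic matrices, all matrices with real spectrum (such as symmetric and triangular ones), and all matrices whose characteristic polynomial has integer coefficients. There is no restriction on the basis or on the sizes of Jordan blocks.

\paragraph*{Main contributions.}
Figure~\ref{fig:results} gives an overview. The classes of rounding functions are defined in Section~\ref{sec:rounding}.
\begin{enumerate}
\item We extend $\PSPACE$-completeness from hyperbolic to unit-integral matrices for all \emph{periodic} rounding functions (Theorem~\ref{thm:main}). These include floor, ceiling, and minimal error rounding with ties broken upwards, downwards or to even. An orbit can now drift arbitrarily far along directions that neither expand nor contract. We show that it nevertheless reaches its target within exponentially many steps or never.

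\item We prove a converse (Theorem~\ref{thm:undec}). If the rounding errors along some progression $\Z+r$ are not periodic, \emph{in whatever way}, then Rounded P2P is undecidable for a fixed matrix with $M^3=M^2$. Together with the first result this gives a dichotomy over all rounding functions (Corollary~\ref{cor:dichotomy}). It also settles the general problem, negatively, for Argand truncation and expansion and for the usual polar roundings, all left open in~\cite{Baier20}.

\item For truncation, expansion and similar functions, the problem is $\PSPACE$-complete with at most one unit eigenvalue and undecidable with two (Theorem~\ref{thm:threshold}). For arbitrary rounding functions, one unit eigenvalue can already cause undecidability (Proposition~\ref{prop:exotic}).

\item We strengthen the lower bound of~\cite{Baier20}, whose reduction needs unbounded dimension. For every rounding function the problem is $\PSPACE$-hard for matrices with $M^2=0$, and for every monotone one this holds in a fixed dimension (Theorem~\ref{thm:hard}).
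\end{enumerate}

\begin{remark}
We do not settle the case in which the rounding is periodic and some unit eigenvalue is not an algebraic integer. That case contains the discretised rotations of the plane, and we return to it in Section~\ref{sec:open}.
\end{remark}

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{3.7cm}|p{2.2cm}|p{2.7cm}|p{2.3cm}|p{2cm}|}
\hline
Rounding type & Hyperbolic & At most one unit eigenvalue & Unit-integral & General\\\hline
Periodic (floor, ceiling, ties to even) & $\PSPACE$-c.\newline\cite{Baier20} & $\PSPACE$-c.\newline Theorem~\ref{thm:main} & $\PSPACE$-c.\newline Theorem~\ref{thm:main} & Open\\\hline
Ultimately periodic, not periodic (truncation, expansion) & $\PSPACE$-c.\newline\cite{Baier20} & $\PSPACE$-c.\newline Theorem~\ref{thm:threshold} & Undecidable\newline Theorem~\ref{thm:threshold} & Undecidable\\\hline
Any function that is not locally periodic & $\PSPACE$-c.\newline\cite{Baier20} & Can be undecidable, Prop.~\ref{prop:exotic} & Undecidable\newline Theorem~\ref{thm:undec} & Undecidable\\\hline
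\end{tabular}
\caption{The status of Rounded P2P (``c.'' stands for ``complete'').}
\label{fig:results}
\end{figure}

\subsection*{Related work}

The closest work is~\cite{Baier20}, from which we take the problem and the observation that expanding and contracting directions stay bounded on the way to the target. Lemma~\ref{lem:confine} is a basis-free form of that observation. Once the rounding errors are known to repeat, our analysis separates growing eigenvalues from roots of unity, as Kannan and Lipton~\cite{KL86} do in the exact setting.

Lefaucheux, Ouaknine, Purser and Sharifi~\cite{LOPS23} prove that point-to-point reachability is undecidable under \emph{floating-point} rounding. They store counters in the exponents and rely on rounding errors of unbounded size. Ben-Amram, Genaim and Masud~\cite{BGM12} prove that termination is undecidable for integer loops built from linear assignments and a step function, and observe that division with truncation towards zero can supply the step function. For truncation, undecidability as such is therefore close to their result, and the idea of extracting a sign test from it is theirs. We add the sharp count of unit eigenvalues, and a construction that needs no sign test. Encoding counters by positions of heads on a word is classical; see~\cite{ST14} for automata on infinite configurations. The heads in~\cite{ST14} can detect that they meet, whereas our machines cannot.

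Another line of research lets the perturbation at each step be chosen freely, as in pseudo-reachability~\cite{DCosta22} and in decision problems for nearly linear recurrent sequences~\cite{SW25}. Our results depend on the error being a function of the state. Discretised rotations have been studied in number theory~\cite{ABPS06,AP13}, where the central question is whether all orbits are periodic.

\section{Rounding functions}\label{sec:rounding}

As in~\cite{Baier20}, rounding at granularity $g$ means $t\mapsto g[t/g]$. Dividing $x$ and $y$ by $g$ reduces the problem to $g=1$, which we assume from now on. We also assume $x,y\in\Z^d$, by rounding them first.

\begin{definition}
A \emph{rounding function} is a polynomial-time computable map $[\cdot]\colon\Q\to\Z$ that fixes every integer and has \emph{bounded effect}: for some $\Delta$, the error $\eps(t)=[t]-t$ satisfies $\abs{\eps(t)}\le\Delta$ for all $t$. It acts on vectors coordinatewise.
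\end{definition}

The rounding function is fixed and is not part of the input. It need not be monotone.

\paragraph*{Periodicity}
The \emph{pattern} of $[\cdot]$ at $r\in\Q$ is the bi-infinite sequence
\[
s_r\colon\Z\to\Z,\qquad s_r(j)=[j+r]-j=\eps(j+r)+r .
\]
By bounded effect it takes finitely many values.

\begin{definition}
A rounding function is
\begin{itemize}
\item \emph{periodic} if there is an integer $P\ge1$ with $[t+P]=[t]+P$ for all $t\in\Q$;
\item \emph{ultimately periodic} if there are integers $P\ge 1$ and $t_0\ge 0$ such that this identity holds whenever $\abs{t}\ge t_0$;
\item \emph{locally periodic} if every pattern $s_r$ is periodic, with a period that may depend on $r$.
\end{itemize}
\end{definition}

Floor, ceiling, and minimal error rounding with ties broken upwards or downwards are periodic with $P=1$. Breaking ties to the even neighbour gives $P=2$. \emph{Truncation} (rounding towards zero) and \emph{expansion} (rounding away from zero) are ultimately periodic. They are not locally periodic, since $s_{1/2}$ takes one value for $j\ge0$ and another for $j<0$. The same holds for minimal error rounding with ties broken towards or away from zero.

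\paragraph*{Rounding complex numbers}
\emph{Argand rounding} treats the real and imaginary parts separately. \emph{Polar rounding} rounds the modulus, and moves the angle to the nearest multiple of $\pi/R$ for a fixed $R\in\N$~\cite{Baier20}. We need only their behaviour on real numbers. There Argand rounding is the underlying real rounding function, and polar rounding is $t\mapsto\operatorname{sgn}(t)\,[\,\abs{t}\,]$.

\section{Unit-integral systems}\label{sec:main}

This section proves our extension of the main theorem of~\cite{Baier20}.

\begin{theorem}\label{thm:main}
For every periodic rounding function, the Rounded P2P Problem is $\PSPACE$-complete for unit-integral matrices. For every locally periodic rounding function, it is in $\PSPACE$ for each fixed unit-integral matrix.
\end{theorem}

We obtain membership by bounding the time at which the target is first reached. We then prove hardness, using a simulation technique that is needed again in Section~\ref{sec:aperiodic}.

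\subsection{Membership in \texorpdfstring{$\PSPACE$}{PSPACE}}\label{sec:member}

Let $n$ be the bit size of the instance. We call a quantity \emph{exponential} if it is at most $2^{p(n)}$ for a polynomial $p$ that depends only on the rounding function. We use the maximum norm and the induced matrix norm. Let $\chi$ be the characteristic polynomial of $M$, let $D$ be the least common denominator of the entries of $M$, and put
\[
\ee{i}=\xx{i+1}-M\xx{i}=\eps(M\xx{i}).
\]
The number $D$ is exponential. So is $\Gamma=(1+2\norm{M})^d$, which bounds $\norm{h(M)}$ for every monic divisor $h\in\C[X]$ of $\chi$.

We use the following standard fact. If $\alpha\neq0$ is an algebraic integer of degree at most $m$ whose conjugates have modulus at most $H\ge1$, then
\begin{equation}\label{eq:liouville}
\abs{\alpha}\ge H^{-m},
\end{equation}
because the product of the conjugates is a non-zero integer. In particular, let $\lambda$ be an eigenvalue of $M$ with $\abs{\lambda}\ne1$. Then $D^2(\lambda\bar\lambda-1)$ is a non-zero eigenvalue of the integer matrix $D^2(M\otimes M-I)$, which has dimension $d^2$ and exponential norm. Hence
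\begin{equation}\label{eq:gap}
\bigl|\abs{\lambda}-1\bigr|^{-1}\ \text{is exponential.}
\end{equation}

The first lemma holds for all rational matrices and all rounding functions.

\begin{lemma}\label{lem:confine}
There is an exponential $E$, independent of $T$, such that if $\xx{T}=y$ then for all $0\le i\le T$:
\begin{enumerate}
\item[(i)] $\norm{h(M)\xx{i}}\le E$ for every monic divisor $h$ of $\chi$ such that $\chi/h$ has no root of modulus one;
\item[(ii)] $\norm{\xx{i}}\le E\,(i+1)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from $\chi(M)=0$ and remove linear factors one at a time. Suppose that $(X-\lambda)h$ divides $\chi$, and put $w_i=h(M)\xx{i}$. Then $\norm{w_0}$ and $\norm{w_T}$ are exponential, and
\begin{equation}\label{eq:peel}
w_{i+1}-\lambda w_i=(M-\lambda I)h(M)\xx{i}+h(M)\ee{i}.
\end{equation}
Suppose that the first term on the right has norm at most $F\ge1$ for all $i\le T$. If $\abs{\lambda}<1$ we iterate~\eqref{eq:peel} forwards from time $0$, and if $\abs{\lambda}>1$ we iterate it backwards from time $T$. In both cases
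\[
\norm{w_i}\le\max\{\norm{w_0},\norm{w_T}\}+\frac{F+\Gamma\Delta}{\bigl|\abs{\lambda}-1\bigr|}\qquad(0\le i\le T).
\]
By~\eqref{eq:gap}, removing such a root multiplies the bound by at most an exponential factor. We remove at most $d$ roots, which proves (i).

For (ii), remove all roots of modulus different from one, and then continue with the others. If $\abs{\lambda}=1$ and the first term on the right of~\eqref{eq:peel} has norm at most $F(i+1)^j$, then forward iteration gives $\norm{w_i}\le\norm{w_0}+(F+\Gamma\Delta)(i+1)^{j+1}$. After at most $d$ such steps we arrive at $h=1$.
\end{proof}

For hyperbolic $M$ we may take $h=1$ in (i), which recovers the upper bound of~\cite{Baier20}. In general the state itself has no such bound. However, the next rounding error depends only on a residue of the state, and integrality allows us to track that residue with finite memory.

\begin{proposition}\label{prop:time}
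Let $M$ be unit-integral, and let $P\ge1$ be an integer with $[t+P]=[t]+P$ for all $t\in\frac1D\Z$. Count the bits of $P$ as part of $n$. If the orbit reaches $y$, then the least $T$ with $\xx{T}=y$ is exponential.
\end{proposition}

\begin{proof}
Let $f=X^m+\sum_{j<m}f_jX^j$ be the product, with multiplicities, of those monic irreducible factors of $\chi$ over $\Q$ that have a root of modulus one. Since $M$ is unit-integral, $f\in\Z[X]$. By Lemma~\ref{lem:confine}(i), $\norm{f(M)\xx{i}}\le E$ for $i\le T$. If $m=0$, the distinct integer vectors $\xx{0},\dots,\xx{T}$ all have norm at most $E$ and we are done. So let $m\ge1$.

We first show that the errors become periodic. The error $\ee{i}$ depends only on $\xx{i}\bmod DP$. Consider
\[
\sigma_i=\bigl(f(M)\xx{i},\ \ \xx{i}\bmod DP,\ \dots,\ \xx{i+m-1}\bmod DP\bigr),
\]
which therefore determines $\ee{i},\dots,\ee{i+m-1}$. Expanding $\xx{i+j}=M^j\xx{i}+\sum_{t<j}M^{j-1-t}\ee{i+t}$ gives
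\[
\xx{i+m}+\sum_{j<m}f_j\,\xx{i+j}=f(M)\xx{i}+\sum_{t<m}A_t\,\ee{i+t}
\]
for matrices $A_t$ that do not depend on $i$. The right-hand side is determined by $\sigma_i$. As the $f_j$ are integers, $\sigma_i$ determines $\xx{i+m}\bmod DP$. It also determines $f(M)\xx{i+1}=Mf(M)\xx{i}+f(M)\ee{i}$. Hence $\sigma_{i+1}$ is a function of $\sigma_i$.

For $i\le T$, the vector $f(M)\xx{i}$ lies in $D^{-d}\Z^d$ and has norm at most $E$. So $\sigma_0,\dots,\sigma_T$ lie in a set of exponential size $N$. If $T<N$ we are done. Otherwise $\sigma_a=\sigma_{a+b}$ for some $0\le a<a+b\le N\le T$, and then $\sigma_i=\sigma_{i+b}$ for all $i\ge a$. The integer vectors $\delta_i=\xx{i+b}-\xx{i}$ thus satisfy
\[
\delta_{i+1}=M\delta_i\quad\text{and}\quad f(M)\delta_i=0\qquad(i\ge a).
\]
Let $\mu$ be the monic polynomial of least degree with $\mu(M)\delta_a=0$. It is the same over $\Q$ as over $\C$, and it divides $f$. Hence $\mu\in\Z[X]$ and $\mu(0)\ne0$. By Kronecker's theorem, such a polynomial either has a root of modulus greater than one or has only roots of unity as roots.

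\case{1}{$\mu$ has a root $\lambda$ with $\abs{\lambda}>1$}
Write $h=\mu/(X-\lambda)=\sum_jh_jX^j$, where $h_j\in\Z[\lambda]$, and put
\[
w=h(M)\delta_a=\sum_jh_j\,\delta_{a+j}.
\]
Then $w\neq0$ by minimality of $\mu$, and $Mw=\lambda w$. The entries of $w$ lie in $\Z[\lambda]$, so they are algebraic integers of degree at most $d$. Their conjugates arise by replacing $\lambda$ with another root of $\mu$, and so have modulus at most $\Gamma\norm{\delta_a}$. This is exponential by Lemma~\ref{lem:confine}(ii). Hence $1/\norm{w}$ is exponential by~\eqref{eq:liouville}. Applying Lemma~\ref{lem:confine}(ii) once more,
\[
\abs{\lambda}^{T-b-a}\,\norm{w}=\norm{h(M)\delta_{T-b}}\le2\Gamma E\,(T+1)^d .
\]
Taking logarithms and using~\eqref{eq:gap}, we obtain $T\le C(1+\log(T+1))$ for an exponential $C$. Thus $T=O(C^2)$.

\case{2}{all roots of $\mu$ are roots of unity, or $\mu=1$}
A root of unity of degree at most $d$ has order at most $2d^2$. The orders of the roots of $\mu$ therefore have a common multiple $L\le(2d^2)^d$. Put $B=bL$, so that $\mu$ divides $(X^B-1)^d$. Write $T=i+kB$ with $a\le i<a+B$. Both $i$ and $B$ are exponential, so it remains to bound $k$, and we may assume $k\ge1$.

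The vector $\eta=\xx{i+B}-\xx{i}=\sum_{j<L}\delta_{i+jb}$ satisfies $(M^B-I)^d\eta=0$. Moreover,
\[
\xx{i+(t+1)B}-\xx{i+tB}=M^{tB}\eta\qquad(t\in\N).
\]
So the $(d+1)$st finite difference of $t\mapsto\xx{i+tB}-y$ vanishes. Each coordinate of this map is thus an integer-valued polynomial in $t$ of degree at most $d$, with a root at $t=k$. By minimality of $T$, some coordinate $\varphi$ has $\varphi(0)\ne0$. The polynomial $d!\,\varphi$ has integer coefficients, so $k$ divides $d!\,\varphi(0)$. Finally, $\abs{\varphi(0)}\le E(i+1)^d+\norm{y}$ is exponential.
\end{proof}

\begin{proof}[Proof (upper bounds of Theorem~\ref{thm:main})]
For a periodic rounding function, $P$ is a constant. For a locally periodic one and a fixed $M$, we take for $P$ a common period of $s_0,s_{1/D},\dots,s_{(D-1)/D}$, which is again a constant. Let $T_{\max}$ be the bound of Proposition~\ref{prop:time}. Simulate the orbit for $T_{\max}$ steps. Accept if $y$ appears. Reject if the time runs out or the norm of the state exceeds $E(T_{\max}+1)^d$. This is correct by Lemma~\ref{lem:confine}(ii), and the state and the step counter have polynomially many bits.
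\end{proof}

\subsection{\texorpdfstring{$\PSPACE$}{PSPACE}-hardness}\label{sec:hard}

Nilpotent matrices are hyperbolic, so the next theorem gives the lower bound of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
For every rounding function, the Rounded P2P Problem is $\PSPACE$-hard for matrices with $M^2=0$. There is an absolute constant $d_0$ such that, for every monotone rounding function, this holds already in dimension $d_0$.
\end{theorem}

The idea is to store information in the rounding errors, where it contributes nothing to the spectrum of $M$. Errors suffice to express any finite table, as the following lemma shows. Its proof is in Appendix~\ref{app:table}.

\begin{lemma}\label{lem:table}
For every rounding function and every $N\in\N$, one can compute $\alpha_i,\beta_i\in\Q$ for $0\le i\le N$ such that the functions $j\mapsto\eps(\alpha_ij+\beta_i)$ form a basis of the space of functions $\{0,\dots,N\}\to\Q$.
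\end{lemma}

Consider a deterministic system, that is, a set of configurations with a successor map $\gamma\mapsto\gamma^+$. Choose functions $t_1,\dots,t_m$, called \emph{probes}, from configurations to $\frac1K\Z$ for some integer $K\ge1$. A function of $\gamma$ is \emph{readable} if it is a fixed rational linear combination of the errors $\eps(t_1(\gamma)),\dots,\eps(t_m(\gamma))$. We use two kinds of probes throughout.
\begin{itemize}
\item The constant probe $1/2$ makes all constants readable, since $\eps(1/2)\ne0$. We always include it.
\item If $\kappa(\gamma)\in\{0,\dots,N\}$, then the $N+1$ \emph{table probes} $\alpha_i\kappa(\gamma)+\beta_i$ make every function of $\kappa(\gamma)$ readable, by Lemma~\ref{lem:table}.
\end{itemize}

\begin{lemma}\label{lem:compile}
Let $\nu$ map configurations to $\Z^k$, where $k\ge0$. Suppose that $\nu(\gamma^+)-\nu(\gamma)$ is readable, and that each $t_j(\gamma^+)$ is the sum of a linear form in $\nu(\gamma)$ and a readable function of $\gamma$. Put
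\[
\Phi(\gamma)=\bigl(\nu(\gamma),\ [t(\gamma)],\ K\,t(\gamma)\bigr)\in\Z^{k+2m}.
\]
Then there is a rational matrix $M$ with $[M\Phi(\gamma)]=\Phi(\gamma^+)$ for all $\gamma$, such that $M^3=M^2$ and $M^2$ has rank $k$. In particular, $M$ has exactly $k$ unit eigenvalues, and $M^2=0$ if $k=0$.
\end{lemma}

\begin{proof}
By hypothesis, $\nu(\gamma^+)=\nu(\gamma)+L\,\eps(t(\gamma))$ and $t(\gamma^+)=F\nu(\gamma)+H\eps(t(\gamma))$ for rational matrices $L,F,H$. Define
\[
M(v,A,B)=\bigl(v+L\xi,\ \ Fv+H\xi,\ \ K(Fv+H\xi)\bigr),\qquad\text{where }\xi=A-B/K .
\]
At $\Phi(\gamma)$ we have $\xi=\eps(t(\gamma))$, so $M\Phi(\gamma)=(\nu(\gamma^+),t(\gamma^+),Kt(\gamma^+))$. The first and last blocks are integral and are unchanged by rounding. Hence $[M\Phi(\gamma)]=\Phi(\gamma^+)$.

Without rounding, $\xi$ vanishes on the image of $M$. Thus both $M^2$ and $M^3$ send $(v,A,B)$ to $(v',Fv',KFv')$, where $v'=v+L\xi$. This map has rank $k$.
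\end{proof}

Note that $\Phi(\gamma)$ determines $\nu(\gamma)$ and all readable functions of $\gamma$.

We apply the lemma mostly to \emph{machines} of the following form. A machine has control states $Q=\{0,\dots,\abs{Q}-1\}$, registers $v\in\Z^k$, and an \emph{observation} $o(v)$ with finitely many possible values. One step is
\[
(q,v)\ \mapsto\ (q^+,v^+)=\bigl(\nxt(q,o(v)),\ v+\add(q)\bigr).
\]
Counter machines, with each decrement guarded by a preceding zero test, have this form. Their observation says which counters are zero.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We give two reductions, each using Lemma~\ref{lem:compile} with $k=0$. In each, $\Phi(\gamma)$ determines $\gamma^+$, and the input is accepted if and only if the run from the initial configuration $\gamma_0$ reaches a known configuration $\gamma_*=\gamma_*^+$. This happens if and only if the orbit of $\Phi(\gamma_0)$ contains $\Phi(\gamma_*)$.

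\case{1}{arbitrary rounding functions}
Fix a one-tape Turing machine that decides a $\PSPACE$-complete language in polynomial space, and that accepts by erasing its tape and idling in a fixed state at the left end. Write a configuration as a word $\gamma$ of polynomial length over a fixed alphabet $\{0,\dots,A-1\}$, between two constant end markers. The new letter $\gamma^+_j$ is a fixed function of
\[
\kappa_j(\gamma)=\gamma_{j-1}+A\gamma_j+A^2\gamma_{j+1}.
\]
Take the table probes of every $\kappa_j$. Then every $\gamma_j^+$ is readable. Hence so is every $\kappa_j(\gamma^+)$, and so is every probe of $\gamma^+$. Only one fixed table is involved, so the instance can be built in polynomial time.

\case{2}{monotone rounding functions}
A Turing machine using space $S$ can be simulated by a three-counter machine whose counters stay below $2^{O(S)}$~\cite{FMR68}: two counters hold the two halves of the tape and the third is used for multiplication and division. Fix such a machine for a $\PSPACE$-complete language, and let it accept by idling in a fixed state with empty counters. Given an input, let $N$ be a power of two, of polynomial bit size, that bounds the counters. We consider only $\gamma_*$ and the configurations on the run.

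By bisection, find $0\le j<N$ with $[j/N]=0$ and $[(j+1)/N]=1$. For a counter value $0\le c\le N$, monotonicity shows that
\[
z(c)=[(j+c)/N]\in\{0,1,2\}
\]
vanishes exactly when $c=0$. Also, $[\cdot]$ is constant on $[\beta,\beta+\frac12]$ for some $\beta\in\{0,\frac12\}$, and therefore
\begin{equation}\label{eq:store}
\eps\bigl(\beta+c/(2N)\bigr)=\eps(\beta)-c/(2N).
\end{equation}
For $\gamma=(q,v)$ let $\kappa(\gamma)=q+\abs{Q}\bigl(z(v_1)+3z(v_2)+9z(v_3)\bigr)$. Take the table probes of $\kappa$, together with the probes $\beta+v_i^+/(2N)$ and $(j+v_i^+)/N$ for $i=1,2,3$.

The values $q^+$ and $\add(q^+)$ are functions of $\kappa(\gamma)$, so they are readable. By~\eqref{eq:store}, $v^+$ is readable. So is $z(v_i^+)=\eps((j+v_i^+)/N)+(j+v_i^+)/N$. Consequently $\kappa(\gamma^+)$ and $v^{++}=v^++\add(q^+)$ are readable, and hence so are all probes of $\gamma^+$. The coefficients have polynomial bit size and can be computed in polynomial time. There are $27\abs{Q}+7$ probes, regardless of the input and of the rounding function.
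\end{proof}

\section{Rounding functions that are not periodic}\label{sec:aperiodic}

We now show that the hypothesis on the rounding function in Theorem~\ref{thm:main} is necessary. We then ask how many unit eigenvalues it takes for decidability to fail.

\subsection{Undecidability}

\begin{theorem}\label{thm:undec}
Suppose that $[\cdot]$ is not locally periodic. Then there are a rational matrix $M$, with $M^3=M^2$ and at most six unit eigenvalues, and a target $y$, such that the set of initial vectors whose orbit reaches $y$ is $\Sigma_1$-complete.
\end{theorem}

A matrix with $M^3=M^2$ has no eigenvalues other than $0$ and $1$, so it is unit-integral. Theorems~\ref{thm:main} and~\ref{thm:undec} therefore give the following.

\begin{corollary}\label{cor:dichotomy}
For a rounding function, the following are equivalent.
\begin{enumerate}
\item[(i)] It is locally periodic.
\item[(ii)] Rounded P2P is in $\PSPACE$ for every fixed unit-integral matrix.
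\item[(iii)] Rounded P2P is decidable for every fixed matrix with $M^3=M^2$.
\end{enumerate}
\end{corollary}

We prove Theorem~\ref{thm:undec} through an intermediate model. Let $s\colon\Z\to\Z$ take finitely many values. An \emph{$s$-machine} is a machine whose observation is
\[
o(v)=\bigl(s(\ell_1(v)),\dots,s(\ell_m(v))\bigr)
\]
for fixed affine forms $\ell_j$ with integer coefficients. Thus it can add constants to its registers and branch on the letters of $s$ that they address. It has no instruction for comparing registers with each other or with zero.

\begin{lemma}\label{lem:smachine}
From $r\in\Q$ and an $s_r$-machine with $k$ registers one can compute a matrix $M$, with $M^3=M^2$ and $k$ unit eigenvalues, and a computable map $\Phi$ from configurations to integer vectors, such that $[M\Phi(\gamma)]=\Phi(\gamma^+)$ and $\Phi(\gamma)$ determines $\gamma^+$.
\end{lemma}

\begin{proof}
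Encode the pair $(q,o(v))$ injectively by a number $\kappa(\gamma)\in\{0,\dots,N\}$ that is affine in $q$ and $o(v)$. For $\gamma=(q,v)$ put $\nu(\gamma)=v^+$. Take the table probes of $\kappa$ and the probes $\ell_j(v^+)+r$.

Then $q^+$ and $\nu(\gamma^+)-\nu(\gamma)=\add(q^+)$ are readable. So is $s_r(\ell_j(v^+))=\eps(\ell_j(v^+)+r)+r$. It follows that $\kappa(\gamma^+)$ is readable, and hence so are the table probes of $\gamma^+$. The other probes of $\gamma^+$ are $\ell_j(\nu(\gamma)+\add(q^+))+r$, which have the form required by Lemma~\ref{lem:compile}. Finally, $\Phi(\gamma)$ determines $q^+$ and $v^+$.
\end{proof}

Fix a two-counter machine $U$ for which the set of $n$ such that $U$ halts from counter values $(n,0)$ is $\Sigma_1$-complete~\cite{Minsky67}. We may assume that $U$ empties both counters before halting. We say that an $s$-machine \emph{simulates $U$} if it has a set of \emph{final} control states that is closed under transitions, a configuration $\gamma_*$ with final control state, and a computable sequence of configurations $\gamma_n$, such that:
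\begin{itemize}
\item if $U$ halts on $n$, then the run from $\gamma_n$ visits $\gamma_*$;
\item otherwise, that run never enters a final state.
\end{itemize}
A \emph{factor} of $s$ is a finite block of consecutive letters.

\begin{proposition}\label{prop:simulate}
If $s$ is computable and not periodic, then some $s$-machine with at most six registers simulates $U$. Two registers suffice if some factor of $s$ has a first or a last occurrence.
\end{proposition}

The difficult case is that in which every factor recurs, as it does in a Sturmian word. Then no finite collection of letters marks a unique position that could serve as zero. Instead, the machine compares $s$ with a shifted copy of itself, and keeps its counters between two consecutive mismatches. It uses each such interval to find a longer one. A further argument is needed to return all registers to known values at the end.

\begin{proof}[Proof of Proposition~\ref{prop:simulate}]
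We distinguish two cases.

\case{1}{some factor has a first or a last occurrence}
Suppose that a factor occurs for the last time at position $j_0$. A register $a\ge0$ is zero if and only if this factor occurs at $j_0+a$, which an $s$-machine can test. For a first occurrence, use $j_0-a$ instead. We can thus run $U$ directly on two registers, with its halting state as an idle final state.

\case{2}{every factor occurs arbitrarily far to the left and to the right}
For $u\ge0$, call $j\in\Z$ a \emph{$u$-wall} if $s(j)\ne s(j+u)$. The following hold.
\begin{enumerate}
\item[(W1)] There are no $0$-walls. For each $u\ge1$ there are $u$-walls arbitrarily far in both directions. Indeed, there is a $u$-wall $j$ because $s$ is not periodic, and the factor $s(j)\cdots s(j+u)$ recurs.
\item[(W2)] For every finite interval $J$ there are arbitrarily large $u$ such that $J$ contains no $u$-wall, because the factor at $J$ recurs to the right.
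\end{enumerate}
For $u\ge1$, let $G_p(u)$ be the least $c\ge1$ such that $p+c$ is a $u$-wall.

The machine has registers $p,u,w,c,a,b$, of which $a$ and $b$ hold the counters of $U$. It can test whether any of $p$, $p+a$, $p+b$, $p+c$ is a $u$-wall or a $w$-wall. Between instructions of $U$ it maintains the invariant
\begin{equation}\label{eq:inv}
p\le0,\qquad u=w\ge1,\qquad c=0,\qquad p\text{ is a $u$-wall},\qquad 0\le a,b<G_p(u).
\end{equation}
Under this invariant, $a=0$ if and only if $p+a$ is a $u$-wall, and likewise for $b$. To compute $\gamma_n$, search for $u\ge1$ such that $\{1,\dots,n\}$ contains no $u$-wall. Let $p$ be the largest $u$-wall with $p\le0$, and set $w=u$, $a=n$ and $b=c=0$. Then~\eqref{eq:inv} holds.

\medskip\noindent\emph{Comparing two shifts.}
Suppose that $c=0$, that $u,w\ge1$, and that $p$ is a $u$-wall. The machine can compare $G_p(u)$ with $G_p(w)$ and leave its registers unchanged. It increments $c$ until $p+c$ is a $u$-wall or a $w$-wall. It records in its control state which of the two this position is (possibly both), and this determines the outcome. It then decrements $c$ until $p+c$ is a $u$-wall. Here and below, such loops perform at least one step. There is no $u$-wall strictly between $p$ and the turning point, so the procedure ends with $c=0$. By symmetry, the comparison is also possible when $p$ is a $w$-wall.

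\medskip\noindent\emph{Enlarging the interval.}
Before each instruction of $U$, the machine runs the following steps.
\begin{enumerate}
\item Repeat $w\leftarrow w+1$ until $G_p(w)>G_p(u)$.
\item While $p$ is not a $w$-wall, do $p\leftarrow p-1$.
\item Repeat $u\leftarrow u+1$ until $G_p(u)\ge G_p(w)$.
\end{enumerate}
The comparisons are possible, since $p$ is a $u$-wall in Step~1 and a $w$-wall in Step~3. Let $p_0,u_0$ be the initial values, and put $G=G_{p_0}(u_0)$ and $J=\{p_0+1,\dots,p_0+G\}$. Step~1 ends, by (W2), at the least $w>u_0$ such that $J$ contains no $w$-wall. Step~2 ends, by (W1), at some $p\le p_0$. There is then no $w$-wall in $\{p+1,\dots,p_0+G\}$, so
\[
G_p(w)>p_0+G-p\ge G .
\]
For $u_0<u<w$, the choice of $w$ implies that $J$ contains a $u$-wall, so $G_p(u)\le p_0+G-p<G_p(w)$. Hence Step~3 ends exactly when $u=w$.

The invariant is thus restored, with $G_p(u)$ larger than before. The machine now executes one instruction of $U$. This raises a counter by at most one, so~\eqref{eq:inv} still holds afterwards.

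\medskip\noindent\emph{Reaching the target.}
When $U$ halts, we have $a=b=c=0$, $u=w\ge1$ and $p\le0$. The machine then repeats the following steps forever. The control states that implement them are the final ones.
\begin{enumerate}
\setcounter{enumi}{3}
\item Repeat $p\leftarrow p+1$ until $p$ is a $u$-wall.
\item Repeat $p\leftarrow p-1$ until $p$ is a $u$-wall.
\item Decrement $u$ and $w$.
\end{enumerate}
If $u\ge1$, then Steps~4 and~5 terminate by (W1). Together they move $p$ to the largest $u$-wall not exceeding its old value, so they preserve $p\le0$. The machine therefore eventually enters Step~4 with $u=w=0$ and $p\le0$. Since there are no $0$-walls, it increments $p$ forever. At some point it is about to execute this increment with all six registers equal to zero. We take that configuration as $\gamma_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Choose $r$ such that $s_r$ is not periodic. Apply Proposition~\ref{prop:simulate} and then Lemma~\ref{lem:smachine}, and put $y=\Phi(\gamma_*)$. If $U$ halts on $n$, then the orbit of $\Phi(\gamma_n)$ contains $y$. Conversely, suppose that $\Phi(\gamma)=y$ for some $\gamma$ on the run from $\gamma_n$. Then $\gamma^+=\gamma_*^+$ has a final control state, so $U$ halts on $n$. This proves $\Sigma_1$-hardness, and membership in $\Sigma_1$ follows by simulating the orbit.
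\end{proof}

\subsection{The number of unit eigenvalues}\label{sec:count}

For truncation, expansion and the related tie-breaking rules, we can locate the boundary exactly.

\begin{theorem}\label{thm:threshold}
Let $[\cdot]$ be ultimately periodic but not periodic. The Rounded P2P Problem is $\PSPACE$-complete for rational matrices with at most one unit eigenvalue. It is undecidable for a fixed matrix with $M^3=M^2$ and two unit eigenvalues.
\end{theorem}

With a single unit eigenvalue, the system behaves like a deterministic one-counter machine with exponentially many control states. This yields the following bound, proved in Appendix~\ref{app:one}.

\begin{lemma}\label{lem:one}
Let $[\cdot]$ be ultimately periodic and let $M$ have at most one unit eigenvalue. If the orbit reaches $y$, then the least $T$ with $\xx{T}=y$ is exponential.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
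Membership in $\PSPACE$ follows from Lemma~\ref{lem:one} by the simulation in Section~\ref{sec:member}. Hardness follows from Theorem~\ref{thm:hard}.

For undecidability, let $P$ witness ultimate periodicity, and choose $r$ with $[r+P]\ne[r]+P$. The set of $j$ with $s_r(j+P)\ne s_r(j)$ is finite and contains $0$. If $j_0$ is its maximum, then the factor $s_r(j_0)\cdots s_r(j_0+P)$ occurs for the last time at $j_0$. Proposition~\ref{prop:simulate} thus provides a machine with two registers, and we conclude as in the proof of Theorem~\ref{thm:undec}.
\end{proof}

\begin{corollary}
For general matrices, Rounded P2P is undecidable under Argand truncation, Argand expansion, and Argand minimal error rounding with ties broken towards or away from zero. It is also undecidable under polar rounding in which the modulus is rounded down, up, or to the nearest integer with ties broken upwards or downwards.
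\end{corollary}

\begin{proof}
On instances with rational entries, each of these acts as truncation, expansion, or minimal error rounding with ties broken towards or away from zero. Apply Theorem~\ref{thm:threshold}.
\end{proof}

\begin{remark}
Argand truncation, Argand expansion and polar rounding admit $\EXPSPACE$ algorithms for matrices in Jordan normal form~\cite{Baier20}. The corollary shows that this restriction on the basis is essential.
\end{remark}

Finally, the hyperbolic theorem of~\cite{Baier20} applies to every rounding function of bounded effect. In that generality it cannot be extended even by one eigenvalue.

\begin{proposition}\label{prop:exotic}
There is a polynomial-time tie-breaking rule for minimal error rounding under which Rounded P2P is undecidable for matrices with $M^3=M^2$ and a single unit eigenvalue.
\end{proposition}

\begin{proof}
For $j\in\Z$, round $j+\frac12$ upwards if and only if $j=2^n(2i+1)$ with $n,i\in\N$ and $U$ halts on $n$ within $\log_2(i+1)$ steps. This can be checked in polynomial time. Given $n$, consider the $s_{1/2}$-machine with one register $v$ that starts at $v=2^n$ and adds $2^{n+1}$ until $s_{1/2}(v)=1$. It then enters a final state in which it decrements $v$ forever. If $U$ halts on $n$, it visits the final state with $v=0$. Otherwise it never enters the final state. Now apply Lemma~\ref{lem:smachine} as before.
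\end{proof}

\section{Discussion of open problems}\label{sec:open}

By Theorem~\ref{thm:undec}, the unrestricted Rounded P2P Problem can be decidable only for locally periodic rounding functions. For the periodic ones, Theorem~\ref{thm:main} leaves the following question.

\begin{openproblem}
Is Rounded P2P decidable for periodic rounding functions when some unit eigenvalue is not an algebraic integer?
\end{openproblem}

Our argument does not extend to this case. The polynomial $f$ in Proposition~\ref{prop:time} then has a non-integer coefficient, so residues of earlier states need not determine the residue of the next one.

In dimensions two and three, the remaining matrices are exactly those whose characteristic polynomial has a factor $X^2+\tau X+1$ with $\tau\in\Q\setminus\Z$ and $\abs{\tau}<2$. They include the rational rotations of infinite order that were singled out in~\cite{Baier20}. They also include the companion matrices of these polynomials, which under the ceiling function generate the integer sequences with
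\[
0\le a_{i-1}+\tau a_i+a_{i+1}<1 .
\]
All such sequences are conjectured to be periodic~\cite{ABPS06}, which would make reachability decidable for these companion matrices. To our knowledge the conjecture is open.

\paragraph*{Fewer unit eigenvalues.}
When every factor of the pattern recurs, our construction uses six unit eigenvalues. We do not know whether two suffice for every rounding function that is not locally periodic.

\appendix

\section{Additional material for Section~\ref{sec:hard}, \texorpdfstring{$\PSPACE$}{PSPACE}-hardness}\label{app:table}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
It suffices to show that the functions $j\mapsto\eps(\alpha j+\beta)$, for $\alpha,\beta\in\Q$, span the space. A basis can then be found by enumeration.

Suppose that they do not. Then there is a non-zero polynomial $c=\sum_{j=0}^Nc_jX^j\in\Q[X]$ such that
\[
\sum_{j=0}^Nc_j\,\eps\Bigl(\frac{i+j}{q}\Bigr)=0\qquad\text{for all } i\in\Z\text{ and all integers } q\ge1 .
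\]
After shifting the index, we may assume $c_0\ne0$. Let $L$ be the least common multiple of the orders of those roots of $c$ that are roots of unity, with $L=1$ if there are none.

Fix $q$ and consider the bi-infinite sequence $a_i=\eps(i/q)$. Its terms are bounded multiples of $1/q$, so it takes finitely many values. It satisfies the linear recurrence with characteristic polynomial $c$, which can be run in both directions. Hence it is periodic, say with period $B$. Letting $X$ act as the shift, both $c$ and $X^B-1$ annihilate the sequence, and so does their greatest common divisor. This divisor is squarefree and its roots are $L$th roots of unity, so it divides $X^L-1$.

Thus $\eps(L/q)=a_L=a_0=0$ for every $q$. Since $L$ does not depend on $q$, we may take $q=2L$. This gives $[1/2]=1/2$, which is impossible.
\end{proof}

\section{Additional material for Section~\ref{sec:count}, The number of unit eigenvalues}\label{app:one}

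\begin{proof}[Proof of Lemma~\ref{lem:one}]
The integer vectors $\xx{0},\dots,\xx{T}$ are distinct, so it suffices to show that their norms are exponential. If $M$ is hyperbolic, this is Lemma~\ref{lem:confine}(i). Otherwise the unit eigenvalue $\lambda$ is simple and, being unique, real. So $\lambda=\pm1$. By Cramer's rule it has a primitive integer eigenvector $u_0$ of exponential norm. Let $P$ and $t_0$ witness ultimate periodicity, put $u=Pu_0$, and fix a coordinate $j$ with $u_j\ne0$.

\medskip\noindent\emph{Reduction to one counter.}
For $i\le T$ write
\[
\xx{i}=z_i+\theta_ih_i\,u,\qquad\text{with } z_i\in\Z^d,\quad 0\le(z_i)_j<\abs{u_j},\quad\theta_i\in\{1,-1\},\quad h_i\in\N,
\]
taking $\theta_i=1$ if $h_i=0$. The vector $(M-\lambda I)z_i=(M-\lambda I)\xx{i}$ lies in $\frac1D\Z^d$, and has norm at most $E$ by Lemma~\ref{lem:confine}(i). Together with $(z_i)_j$ it determines $z_i$ as the unique solution of a linear system of polynomial bit size. Hence the $z_i$ have exponential norm, and the pairs $(z_i,\theta_i)$ range over a set of exponential size $N$.

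From $\xx{i+1}=Mz_i+\ee{i}+\lambda\theta_ih_iu$ we obtain an exponential $H$ with
\[
\abs{\theta_{i+1}h_{i+1}-\lambda\theta_ih_i}\le H\qquad(i<T).
\]
In particular $\abs{h_{i+1}-h_i}\le H$. Choose an exponential integer $K$ that exceeds $H$, $h_0$, $h_T$ and $t_0+\max_{i\le T}\norm{Mz_i}$.

As $h$ ranges over the integers $h\ge K$, each coordinate of $Mz_i+\lambda\theta_ihu$ either is constant, or moves by multiples of $P$ within one of the half-lines $t\ge t_0$ and $t\le-t_0$. So if $h_i\ge K$ and $i<T$, then
\[
\xx{i+1}=[Mz_i+\lambda\theta_iKu]+\lambda\theta_i(h_i-K)u .
\]
In addition, $\theta_{i+1}=\lambda\theta_i$ because $K>H$. Thus, whenever $h_i\ge K$, the pair $(z_i,\theta_i)$ determines both $(z_{i+1},\theta_{i+1})$ and the increment $h_{i+1}-h_i$.

\medskip\noindent\emph{Bounding the counter.}
Let $\{i_0,\dots,i_1\}\subseteq\{0,\dots,T\}$ be a maximal interval on which $h_i\ge K$. Then $0<i_0\le i_1<T$ and $h_{i_0}<K+H$. We claim that the maximum of $h_i$ on this interval is attained at some $i\le i_0+N$.

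This is clear if $i_1<i_0+N$. Otherwise $(z_a,\theta_a)=(z_{a+b},\theta_{a+b})$ for some $i_0\le a<a+b\le i_0+N$. From time $a$ up to time $i_1$, the pairs and the increments then repeat with period $b$. Hence there is a constant $\rho$ with
\[
h_{i+b}=h_i+\rho\qquad(a\le i\le i_1+1-b).
\]
For $i=i_1+1-b$ we have $h_{i+b}<K\le h_i$, so $\rho<0$. The maximum is therefore attained before time $a+b$, which proves the claim.

It follows that $h_i\le K+(N+1)H$ for all $i\le T$, so the vectors $\xx{i}$ have exponential norm.
\end{proof}

\end{document}
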